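\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide,enumitem,hyperref}
\setlist[enumerate,1]{label=\textnormal{(\arabic*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}\newcommand{\F}{\mathbf F}\newcommand{\TT}{\mathsf T}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cC}{\mathcal C}\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}\newcommand{\cZ}{\mathcal Z}
\newcommand{\ov}{\overline}\newcommand{\bul}{\bullet}\newcommand{\zero}{{\underline 0}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}

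\begin{document}

\title{Tropical Feichtner--Yuzvinsky for arbitrary fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral tropical cohomology ring of the canonical compactification of an arbitrary rational fan, in all bidegrees, by a Koszul complex. We deduce that the Feichtner--Yuzvinsky theorem of Amini and Piquerez extends to non-simplicial and non-unimodular fans under a local condition at the singular cones. This is the weakest possible local condition on the support.

We also determine the exact range in which no such condition is needed. With rational coefficients, the diagonal cohomology in degree $p$ is the operational Chow group for all fans of dimension $d$ if and only if $p\le2$ or $p\ge d-1$. With integral coefficients, for saturated fans, the range is $p\le 2$ or $p\ge d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
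\tableofcontents

\section{Introduction}

The ring that Feichtner and Yuzvinsky~\cite{FY04} attach to a wonderful compactification is the Chow ring of a smooth, usually non-complete, toric variety. Amini and Piquerez~\cite[Theorem 1.1]{AP24a} showed that such rings always arise from tropical cohomology. For a simplicial rational fan $\Sigma$ with canonical compactification $\ov\Sigma$, they identify $\bigoplus_pH^{p,p}(\ov\Sigma,\Q)$ with the Chow ring of $\Sigma$, and prove that $H^{p,q}(\ov\Sigma,\Q)=0$ for $q>p$. Over $\Z$, they assume that $\Sigma$ is unimodular and saturated. This leaves out many natural fans, among them coarse Bergman fans and tropical hypersurfaces with their standard fan structure. In this paper we treat all rational fans, and we find how far the identification with the Chow ring goes.

\subsection{Overview of the main results}

Fix a coefficient ring $R\in\{\Z,\Q\}$. We call a cone \emph{regular} if it is unimodular (for $R=\Z$) or simplicial (for $R=\Q$), and \emph{singular} otherwise. Saturation is recalled in Section~\ref{sec:trop}. It is a property of the support and is automatic for $R=\Q$. Over $\Z$ it is already needed for unimodular fans of dimension one~\cite[Example 8.1]{AP24a}.

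The Chow ring $A^\bul(\Sigma)$ of a rational fan is the operational Chow ring~\cite[Chapter 17]{Ful98} of its complex toric variety $X_\Sigma$, tensored with $R$. In Section~\ref{sec:pure} we extend it to a bigraded ring $A^{\bul,\bul}(\Sigma)$, with
\[ A^{p,p}(\Sigma)=A^p(\Sigma)\qquad\text{and}\qquad A^{p,q}(\Sigma)=0\ \text{ for } q<p. \]
The groups with $q>p$ are the derived functors of conewise polynomials modulo linear functions. They vanish when all cones are regular, and in general they fit into Mayer--Vietoris sequences for stellar subdivisions.

We say that a cone $\sigma\in\Sigma$ is \emph{$k$-deep} if the tropical cohomology with compact support of its star fan satisfies
\[ H_c^{a,b}(\Sigma^\sigma)=0\qquad\text{for all } b<a\le k. \]
It is \emph{deep} if this holds for all $k$. Every cone is $1$-deep, and a cone whose star fan has dimension at most one is deep.

\begin{thm}[Tropical Feichtner--Yuzvinsky for arbitrary fans]\label{thm:main}
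For any saturated rational fan $\Sigma$, there is a canonical morphism of bigraded rings
\[ \Psi\colon H^{\bul,\bul}(\ov\Sigma)\longrightarrow A^{\bul,\bul}(\Sigma). \]
If the singular cones of\/ $\Sigma$ are $(p-1)$-deep, then $\Psi^{p,q}$ is an isomorphism for all $q\ge p$. In particular, if the singular cones are deep, then $\bigoplus_pH^{p,p}(\ov\Sigma)\simeq A^\bul(\Sigma)$ as rings.
\end{thm}

When there is no singular cone, this gives the isomorphism and the vanishing for $q>p$ of Amini and Piquerez. All the cones of a tropical homology manifold are deep, so we can also remove simpliciality and unimodularity from~\cite[Theorem 1.3]{AP24a}, in the following form.

\begin{cor}\label{cor:manifold}
If the support of a saturated fan $\Sigma$ is a tropical homology manifold with coefficients in $R$, then $\Psi$ is an isomorphism. This applies over $\Z$ to every fan structure on the Bergman fan of a matroid.
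\end{cor}

Depth cannot be replaced by any weaker local condition on the support.

\begin{thm}[Optimality of the hypothesis]\label{thm:optimal}
For a saturated fan $\Sigma$ and an integer $k\ge1$, the following are equivalent.
\begin{enumerate}
\item Every cone of\/ $\Sigma$ is $k$-deep.
\item For every star fan $\Sigma^\sigma$, the map $\Psi^{p,q}$ is an isomorphism for all $p\le k$ and all $q$.
\item For every fan whose support is of the form $|\Sigma^\sigma|\times\R^n$, with $\sigma\in\Sigma$ and $n\ge0$, the map $\Psi^{p,p}$ is an isomorphism for all $p\le k+1$.
\end{enumerate}
\end{thm}

It is natural to hope that $\Psi^{p,p}$ is always an isomorphism, or at least always surjective. Both statements are false, and we can say exactly when they hold. Throughout the paper, we set
\[ c=1\ \text{ if } R=\Z,\qquad c=2\ \text{ if } R=\Q. \]

\begin{thm}[The unconditional range]\label{thm:range}
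Let $p,d\ge0$ and consider $\Psi^{p,p}\colon H^{p,p}(\ov\Sigma)\to A^p(\Sigma)$.
\begin{enumerate}
\item It is injective for all saturated fans of dimension $d$ if and only if $p\le2$ or $p>d-c$.
\item It is surjective for all saturated fans of dimension $d$ if and only if $p\le 2$ or $p\ge d-c$.
\end{enumerate}
\end{thm}

Thus $\bigoplus_pH^{p,p}(\ov\Sigma,\Q)$ is the Chow ring for every fan of dimension at most four, and this fails in dimension five.

\subsection{A model for the entire cohomology ring}

The above results come from a description of $H^{\bul,\bul}(\ov\Sigma)$ that needs no hypothesis on $\Sigma$. Let $\cA$ be the sheaf of conewise polynomial functions on $\Sigma$, and let $\F^\bul(\sigma)$ be the algebra of tropical forms at $\sigma$. For an $\cA$-module $\cG$, let $\Omega(\cG)$ be the group of families $\omega_\sigma\in\F^\bul(\sigma)\otimes\cG_\sigma$ such that $\omega_\tau$ and $\omega_\sigma$ have the same image in $\F^\bul(\sigma)\otimes\cG_\tau$ whenever $\tau$ is a face of $\sigma$. Contraction with the Euler vector field is a differential $\partial$ on $\Omega(\cG)$. Pure resolutions, which exist on every fan, are defined in Section~\ref{sec:pure}.

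\begin{thm}\label{thm:model}
Let $\Sigma$ be any rational fan and $\cL^\bul$ a pure resolution of $\cA$. Then $H^{\bul,\bul}(\ov\Sigma)$ is isomorphic, as a bigraded ring, to the cohomology of the total complex $\Omega(\cL^\bul)$.

If all the cones are regular, we can take for this complex the differential graded algebra
\[ \Omega(\cA)=\bigoplus_{x^u}\F^\bul(\sigma_u)\,x^u,\qquad \partial=\sum_{\rho}x_\rho\,\iota_{e_\rho}. \]
Here $x^u$ runs over the nonzero monomials of the Stanley--Reisner ring, $\sigma_u$ is the cone spanned by the support of $u$, and $e_\rho$ is the primitive vector of the ray $\rho$. An $a$-form times a monomial of degree $j$ has bidegree $(a+j,j)$.
\end{thm}

In the regular case, the groups $H^{p,q}(\ov\Sigma)$ are computed additively in~\cite[Theorem 1.7]{AP24a}. Theorem~\ref{thm:model} also gives the products off the diagonal.

\subsection{Related work}

The algebra $\Omega(\cA)$ is a tropical counterpart of the Koszul model for smooth toric varieties~\cite{BP15,Fra06}. Pure sheaves come from combinatorial intersection cohomology~\cite{BBFK02,BreL03}, and resolutions by pure sheaves are due to Braden and Lunts~\cite[Section 6]{BraL06}. Lemmas~\ref{lem:lift} and~\ref{lem:push} and the construction in Section~\ref{sec:res} are integral versions of results in these papers. Our use of Kimura's exact sequence~\cite{Kim92} follows Payne~\cite{Pay06}, and the groups $A^{p,q}$ are in the spirit of the derived Chow groups of Gillet and Soul\'e~\cite{GS96}.

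On a singular fan, the Chow ring differs in general from the ring of conewise polynomials modulo linear functions, see Katz and Payne~\cite{KP08} and Cobb and Schenck~\cite{CS26}. It is described by Minkowski weights for complete fans~\cite{FS97} and, more generally, for star-Poincar\'e fans~\cite{Sch21}. These descriptions are the closest antecedents of the diagonal part of Corollary~\ref{cor:manifold}. In another direction, Mikami~\cite{Mik24} keeps the fan unimodular and changes the cohomology theory, in order to obtain Chow groups modulo numerical equivalence.

\subsection{Organization}

After the preliminaries of Section~\ref{sec:prel}, we construct $A^{\bul,\bul}(\Sigma)$ in Section~\ref{sec:pure} and prove Theorem~\ref{thm:model} in Section~\ref{sec:koszul}. Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:optimal} and of the positive statements in Theorem~\ref{thm:range}. The counterexamples are in Section~\ref{sec:examples}.

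\subsection*{Convention}

Fans are finite and rational. Lattices are tensored with $R$ when used as coefficients. Products obey the Koszul sign rule for the total degree $p+q$.

\section{Preliminaries}\label{sec:prel}

\subsection{Fans and their compactifications}

Let $N$ be a lattice with dual $M$, and let $\Sigma$ be a fan in $N_\R$. We write $\tau\preceq\sigma$ if $\tau$ is a face of $\sigma$, $|\sigma|$ for the dimension of $\sigma$, and $\zero$ for the zero cone. The faces of $\sigma$ form the fan $[\sigma]$, and its proper faces form the fan $\partial\sigma$. Let $N_\sigma$ be the intersection of $N$ with the span of $\sigma$, and $M_\sigma$ its dual. The star fan $\Sigma^\sigma$ lives in $(N/N_\sigma)_\R$.

The canonical compactification $\ov\Sigma$ is glued from the spaces $\ov\sigma=\Hom_{\R_+}(\sigma^\vee,[0,\infty])$, see~\cite[Section 2]{AP24a}. It is the disjoint union of the locally closed \emph{strata} $|\Sigma^\tau|$, $\tau\in\Sigma$. The origin of the stratum $|\Sigma^\tau|$ is denoted by $\infty_\tau$, and its closure is $\ov{\Sigma^\tau}$. For $\tau\preceq\sigma$, the \emph{open face} $(\tau,\sigma)$ is the relative interior of the image of $\sigma$ in $|\Sigma^\tau|$. Its closure is the union of the $(\tau',\sigma')$ with $\tau\preceq\tau'\preceq\sigma'\preceq\sigma$.

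\begin{lemma}\label{lem:triang}
The space $\ov\Sigma$ is homeomorphic to the order complex of the poset $\Sigma$, in such a way that the open simplex $\sigma_0\prec\dots\prec\sigma_k$ lies in the open face $(\sigma_0,\sigma_k)$.
\end{lemma}

\begin{proof}
For $\sigma\ne\zero$, choose $v$ in its relative interior. The continuous map $\ov{\partial\sigma}\times[0,\infty]\to\ov\sigma$, $(x,t)\mapsto x+tv$, collapses $t=\infty$ to $\infty_\sigma$. For each $\tau\prec\sigma$, it restricts to a bijection $|(\partial\sigma)^\tau|\times[0,\infty)\to|[\sigma]^\tau|$, which sends the points with $t>0$ to $(\tau,\sigma)$. By compactness, $\ov\sigma$ is the cone over $\ov{\partial\sigma}$ with apex $\infty_\sigma$. We conclude by induction.
\end{proof}

Closed faces are thus order complexes of closed intervals in face lattices, and the faces form a regular cell complex. So cellular, simplicial and sheaf cohomology agree for sheaves that are constant on open faces.

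\subsection{Tropical cohomology}\label{sec:trop}

Following~\cite{IKMZ19}, set
\[ \F_p(\tau,\sigma)=\sum_{\eta\succeq\sigma}\ext^p(N_\eta/N_\tau)\subseteq\ext^p(N/N_\tau),\qquad \F^p(\tau,\sigma)=\Hom(\F_p(\tau,\sigma),R), \]
and abbreviate $\F^p(\zero,\sigma)$ to $\F^p(\sigma)$. These groups define a sheaf $\F^p$ on $\ov\Sigma$, with $H^{p,q}(\ov\Sigma)=H^q(\ov\Sigma,\F^p)$ and $H_c^{p,q}(\Sigma^\tau)=H^q_c(|\Sigma^\tau|,\F^p)$. The last group depends only on the support of $\Sigma^\tau$, and it vanishes if $p$ or $q$ exceeds $\dim\Sigma^\tau$. We write $C_{p,\bul}(\ov\Sigma)$ for the cellular chain complex with coefficients $\F_p$. For a product of fans, it is given by the tensor product of the complexes of the factors.

An element of $\F^\bul(\sigma)$ is a family of forms in $\ext^\bul M_\eta$, $\eta\succeq\sigma$, that are the restrictions of a single rational form. Hence $\F^\bul(\sigma)$ is an algebra, on which each $v\in N_\sigma$ acts by the derivation $\iota_v$ of contraction. For $\tau\preceq\sigma$, a complement of $N_\tau$ in $N$ splits all the $N_\eta$ simultaneously, so that
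\begin{equation}\label{eq:split}
\F^\bul(\sigma)\simeq\ext^\bul M_\tau\otimes\F^\bul(\tau,\sigma).
\end{equation}
The fan is \emph{saturated} if $M\to\F^1(\sigma)$ is surjective for all $\sigma$. For $R=\Z$, this means that each $\sum_{\eta\succeq\sigma}N_\eta$ is saturated in $N$.

We will often use the following consequence of the long exact sequences for compact supports. A complex of sheaves has no hypercohomology in degree $q$ on a closed union of strata if it has none in degree $q$, with compact support, on each of these strata.

\subsection{Deep cones}

\begin{lemma}\label{lem:deep}
\begin{enumerate}
\item Every cone is $1$-deep. A cone $\sigma$ is deep if $\dim\Sigma^\sigma\le1$, or if $|\Sigma|$ is a tropical homology manifold with coefficients in $R$.
\item If all the cones of\/ $\Sigma$ are $k$-deep, so are all the cones of any fan with support $|\Sigma^\sigma|\times\R^n$. Likewise, such a fan is saturated if\/ $\Sigma$ is.
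\item All the cones of\/ $\Sigma$ are $k$-deep if and only if $H^{a,b}(\ov{\Sigma^\sigma})=0$ for all $\sigma$ and all $b<a\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $a\ge1$, the group $\F_a(\zero)$ is the sum of the $\F_a(\rho)$ over the rays, so $H_c^{a,0}$ vanishes for every fan. This gives the first two claims. On a homology manifold, Poincar\'e duality implies $H^{a,b}_c(\Sigma^\sigma)=0$ for $b\ne\dim\Sigma^\sigma$, see~\cite[Section 6]{AP24a}. If $b=\dim\Sigma^\sigma$ and $a>b$, then $\F^a=0$.

(2) Passing to a common subdivision, we see that the support of any star of such a fan is isomorphic to $|\Sigma^\eta|\times\R^r$ for some $\eta\in\Sigma$ and $r\ge0$. This gives saturation. By K\"unneth, $H_c^{a,b}$ of this support is a sum of copies of $H_c^{a-i,b-r}(\Sigma^\eta)$ with $0\le i\le r$. If $b<a\le k$, then $b-r<a-i\le k$.

(3) The forward implication follows from the stratification. Conversely, assume by descending induction that the cones $\eta\succ\sigma$ are $k$-deep, and put $B=\ov{\Sigma^\sigma}\smallsetminus|\Sigma^\sigma|$. For $b<a\le k$, the outer terms of the exact sequence $H^{b-1}(B,\F^a)\to H_c^{a,b}(\Sigma^\sigma)\to H^{a,b}(\ov{\Sigma^\sigma})$ vanish.
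\end{proof}

\section{Pure resolutions and the bigraded Chow ring}\label{sec:pure}

\subsection{Pure sheaves}

We give $\Sigma$ the topology whose open sets are the subfans. A sheaf $\cG$ is then a collection of stalks $\cG_\sigma$ with restriction maps $\cG_\sigma\to\cG_\tau$ for $\tau\preceq\sigma$. It is flabby if and only if all the maps $\cG_\sigma\to\cG(\partial\sigma)$ are surjective. Let $\cA=\cA_\Sigma$ be the sheaf of rings with $\cA_\sigma=\Sym M_\sigma$, graded with $M_\sigma$ in degree one. We consider graded $\cA$-modules $\cG$ with finitely generated stalks, and denote by $\cG^{(j)}$ the part of degree $j$. We set
\[ \TT(\cG)=\cG(\Sigma)/M\cdot\cG(\Sigma)=\bigoplus_p\TT^p(\cG). \]

We say that $\cG$ is \emph{pointwise free} if each $\cG_\sigma$ is free over $\cA_\sigma$, and \emph{pure} if it is moreover flabby. Recall that finitely generated graded projective $\cA_\sigma$-modules are free. If all the cones are regular, then $\cA$ is pure, $\cA(\Sigma)$ is the Stanley--Reisner ring, and $\TT(\cA)=A^\bul(\Sigma)$, see~\cite{Bri97}.

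All resolutions are finite. A resolution of a pointwise free sheaf by pointwise free sheaves splits on each stalk.

\begin{lemma}\label{lem:lift}
Let $\cA\to\cG^\bul$ be a resolution by pointwise free sheaves, and let $\cI^\bul$ be a complex of flabby $\cA$-modules in non-negative degrees. Any morphism of complexes $\cA\to\cI^\bul$ extends to $\cG^\bul$, uniquely up to homotopy.
\end{lemma}

\begin{proof}
By the usual argument for injective resolutions, it is enough to show that a morphism from $\cG'$ to a flabby $\cI$ extends to $\cG\supseteq\cG'$ whenever $\cG/\cG'$ is pointwise free. Suppose it is extended over $\partial\sigma$, and write $\cG_\sigma=\cG'_\sigma\oplus P$ with $P$ free. The map $P\to\cG(\partial\sigma)\to\cI(\partial\sigma)$ lifts to $\cI_\sigma$, which extends the morphism over $\sigma$.
\end{proof}

\subsection{Pure resolutions}\label{sec:res}

A pointwise free sheaf $\cG$ embeds in a pure sheaf $\cL$ as follows. Suppose $\cL$ is defined on $\partial\sigma$. Choose a minimal system of homogeneous generators of the cokernel of $\cG_\sigma\to\cL(\partial\sigma)$, and lift it to $\cL(\partial\sigma)$. Let $P_\sigma$ be the free $\cA_\sigma$-module on these lifts, and set $\cL_\sigma=\cG_\sigma\oplus P_\sigma$.

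The quotient $\cL/\cG$ is pointwise free with stalks $P_\sigma$, and $P_\sigma=0$ if $\cG$ vanishes on $\partial\sigma$. Iterating, we obtain a finite resolution of $\cG$ by pure sheaves, which we call \emph{standard}.

Let $\cL^\bul$ be any pure resolution of $\cA$. We define
\[ A^{p,q}(\Sigma)=H^{q-p}\bigl(\TT^p(\cL^\bul)\bigr). \]
By Lemma~\ref{lem:lift}, this does not depend on $\cL^\bul$. Since $\cL^\bul\otimes_\cA\cL^\bul$ is a pointwise free resolution of $\cA$, there is a morphism
\[ \mu\colon\cL^\bul\otimes_\cA\cL^\bul\to\cL^\bul \]
extending the product of $\cA$, unique up to homotopy. By this uniqueness, $\mu$ makes $A^{\bul,\bul}(\Sigma)$ a unital, associative and graded-commutative ring.

\begin{prop}\label{prop:chow}
For every fan, $\bigoplus_pA^{p,p}(\Sigma)$ is canonically isomorphic to $A^\bul(\Sigma)$ as a graded ring.
\end{prop}

The rest of this section is devoted to the proof.

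\subsection{Subdivisions and stars}

To keep the lattice $N$ fixed, we allow in this section fans $\Delta$ whose minimal cone is a rational linear subspace $L$. The above definitions make sense for them. We let $X_\Delta$ be the toric variety of $\Delta/L$, and say that $\Delta$ is \emph{smooth} if $\Delta/L$ is unimodular. For $\sigma\in\Delta$, put $\Delta_\sigma=\{\eta+N_{\sigma,\R}:\eta\succeq\sigma\}$. Its toric variety is the orbit closure $V(\sigma)\subseteq X_\Delta$.

A \emph{morphism} $f\colon\Delta'\to\Delta$ is a cone $\sigma\in\Delta$ such that every cone of $\Delta'$ lies in a cone of $\Delta_\sigma$. It defines an equivariant morphism $X_{\Delta'}\to V(\sigma)\subseteq X_\Delta$. It also defines a map of posets, which sends $\delta$ to the smallest $\eta\succeq\sigma$ with $\delta\subseteq\eta+N_{\sigma,\R}$. Morphisms compose as these maps do. Subdivisions and the inclusions $\Delta_\sigma\to\Delta$ are examples.

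Since $N_\delta\subseteq N_{f(\delta)}$, there is a ring morphism $\cA_\Delta\to f_*\cA_{\Delta'}$. As $f_*$ preserves flabbiness, Lemma~\ref{lem:lift} extends it to pure resolutions. This makes $A^{\bul,\bul}$ a contravariant functor to rings. For smooth $\Delta$, we have $A^{\bul,\bul}(\Delta)=\TT(\cA)=A^\bul(X_\Delta)\otimes R$. This identification commutes with pullbacks, because it sends a conewise linear function to the first Chern class of the corresponding equivariant line bundle.

Direct image under $\Delta_\sigma\to\Delta$ is extension by zero, so it preserves purity.

\begin{lemma}\label{lem:push}
Direct image under a subdivision preserves purity.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a subdivision of a cone $\eta$ and $\cL$ a pure sheaf on $\Lambda$. We have to show that $\cL(\Lambda)$ is free over $\cA_\eta$. Let $C^i$ be the sum of the $\cL_\delta$ over the cones $\delta$ of codimension $i$ in $\eta$ that meet its relative interior. We claim that the cellular complex
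\[ 0\to\cL(\Lambda)\to C^0\to C^1\to\cdots \]
is exact. If $\tau$ is minimal in the support of $\cL$, then $\cL$ surjects, with flabby kernel, onto the sheaf of groups equal to $\cL_\tau$ on the cones containing $\tau$ and to zero elsewhere. So it suffices to treat sheaves of this last kind. For them, $C^\bul$ is the cellular Borel--Moore chain complex of the relative interior of the convex cone $\eta+N_{\tau,\R}$. Its homology is concentrated in top dimension and is given by the fundamental class. The claim follows.

Each $\cA_\delta$ occurring in $C^i$ is the quotient of $\cA_\eta$ by $i$ members of a basis of $M_\eta$. So $C^i$ has projective dimension at most $i$. By descending induction, the same holds for $\ker(C^i\to C^{i+1})$. The case $i=0$ is the lemma.
\end{proof}

\begin{lemma}\label{lem:MV}
Let $\pi\colon\Delta'\to\Delta$ be the stellar subdivision at a ray $\rho$ (modulo $L$) through the relative interior of $\sigma$. Pullbacks fit into a long exact sequence
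\[ 0\to A^{p,p}(\Delta)\to A^{p,p}(\Delta')\oplus A^{p,p}(\Delta_\sigma)\to A^{p,p}(\Delta'_\rho)\to A^{p,p+1}(\Delta)\to\cdots. \]
\end{lemma}

\begin{proof}
Let $\cL^\bul$, $\cZ^\bul$, $\cE^\bul$ be the direct images on $\Delta$ of pure resolutions of $\cA$ on $\Delta'$, $\Delta_\sigma$, $\Delta'_\rho$, respectively. Their terms are pure. Let $u\colon\cL^\bul\to\cE^\bul$ and $v\colon\cZ^\bul\to\cE^\bul$ be the morphisms inducing the pullbacks. Let $\cC^\bul$ be the shifted cone of $u-v$, with $\cC^k=\cL^k\oplus\cZ^k\oplus\cE^{k-1}$. It suffices to prove that the diagonal map $\cA\to\cC^\bul$ is a resolution, and then to apply $\TT^p$.

If $\eta\not\succeq\sigma$, then $\cZ^\bul_\eta=\cE^\bul_\eta=0$ and $\cL^\bul_\eta$ resolves $\cA_\eta$.

If $\eta\succeq\sigma$, then $\cZ^\bul_\eta$ resolves $\cA_\eta$, and we need $u_\eta$ to be a quasi-isomorphism. The cones of $\Delta'$ inside $\eta$ are the $\tau$ and the $\tau+\rho$, where $\tau$ runs over the poset $U$ of faces of $\eta$ not containing $\sigma$. They form the poset $U\times\{0<1\}$. Direct image under the projection to $U$ is restriction to $U\times\{1\}$, so it is exact. Hence $u_\eta$ is obtained by taking sections of a morphism between two flabby resolutions of $\cA|_{U\times\{1\}}$, and it is a quasi-isomorphism.
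\end{proof}

\subsection{Proof of Proposition~\ref{prop:chow}}

Proper birational toric morphisms are envelopes~\cite[Lemma 1]{Pay06}. Kimura~\cite[Theorems 2.3 and 3.1]{Kim92} proves that pullback of operational classes along an envelope is injective. In the situation of Lemma~\ref{lem:MV}, his theorem also says that a class on $X_{\Delta'}$ comes from $X_\Delta$ if and only if its restriction to $V(\rho)$ comes from $V(\sigma)$. Note that $V(\rho)\to V(\sigma)$ is an envelope too. Therefore, for both functors $B(\Delta)=A^\bul(X_\Delta)\otimes R$ and $B(\Delta)=\bigoplus_pA^{p,p}(\Delta)$, the sequence
\begin{equation}\label{eq:kimura}
0\to B(\Delta)\to B(\Delta')\oplus B(\Delta_\sigma)\to B(\Delta'_\rho)
\end{equation}
is exact. The two functors agree on smooth fans. Let $\widehat A(\Delta)$ be the degreewise limit of the rings $B(\Gamma)$ over all morphisms $\Gamma\to\Delta$ with $\Gamma$ smooth. We show that, for either functor, $B\to\widehat A$ is an isomorphism.

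First, $\widehat A(\Delta)\to\widehat A(\Delta')\oplus\widehat A(\Delta_\sigma)$ is injective. Indeed, let $\Gamma\to\Delta$ be given by the cone $\tau$. If $\tau\succeq\sigma$, it factors through $\Delta_\sigma$. Otherwise, $\tau\in\Delta'$ and $\Delta'_\tau$ subdivides $\Delta_\tau$. Then, for a suitable smooth subdivision $\Gamma'$ of $\Gamma$, the morphism $\Gamma'\to\Delta$ factors through $\Delta'$, and $B(\Gamma)\to B(\Gamma')$ is injective.

Every fan becomes smooth after finitely many stellar subdivisions~\cite[Theorem 11.1.9]{CLS11}. We argue by induction on $\dim\Delta/L$, and then on the number of subdivisions needed. The claim is clear for smooth fans, and we may assume it for $\Delta'$, $\Delta_\sigma$ and $\Delta'_\rho$. Then $\widehat A(\Delta)$ injects into the kernel of the last map in~\eqref{eq:kimura}, while the composition of this injection with $B(\Delta)\to\widehat A(\Delta)$ is bijective. The claim follows for $\Delta$. \qed

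\section{The Koszul complex and proof of Theorem~\ref{thm:model}}\label{sec:koszul}

\subsection{The Koszul complex}

Let $\Delta$ be a subfan of $\Sigma$ and $\cG$ a pointwise free sheaf on $\Delta$. In this section, the coefficients $\F^\bul$ are always those of the \emph{ambient fan} $\Sigma$. Unless otherwise stated, we will apply the results with $\Delta=\Sigma$.

For a covariant functor $E$ from $\Delta$ to $R$-modules, let $[E,\cG]$ be the sheaf on $\ov\Delta$ with value $E(\sigma)\otimes_R\cG_\tau$ on the open face $(\tau,\sigma)$. Viewing $\sigma\mapsto\F^a(\sigma)$ as such a functor, we set
\[ \cK^{p,j}(\cG)=[\F^{p-j},\cG^{(j)}],\qquad \partial=\sum_i\iota_{v_i}\otimes v_i^*\colon\cK^{p,j}(\cG)\to\cK^{p,j+1}(\cG), \]
where, on the face $(\tau,\sigma)$, $(v_i)$ is a basis of $N_\tau$ and $(v_i^*)$ is the dual basis. We have $\partial^2=0$. For $\tau'\preceq\tau$, the identity tensors of $N_\tau$ and $N_{\tau'}$ have the same image in $N_\tau\otimes M_{\tau'}$, so $\partial$ is a morphism of sheaves. The global sections of $\cK(\cG)$ form the complex $\Omega(\cG)$ of the introduction. We write $\HH^{p,q}(\cG)=\HH^q(\ov\Delta,\cK^{p,\bul}(\cG))$.

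\begin{lemma}\label{lem:free}
The pullback of forms $\F^p\to\cK^{p,\bul}(\cA)$ is a quasi-isomorphism. Moreover, $\HH^{p,q}(\cG)=0$ provided that
\[ H_c^{q-j}(|\Delta^\tau|,\F^{p-j})=0 \]
for every $\tau\in\Delta$ and every degree $j$ of an element of a homogeneous basis of $\cG_\tau$.
\end{lemma}

\begin{proof}
Let $V$ be the $R$-span of a homogeneous basis of $\cG_\tau$. By~\eqref{eq:split}, the stalk of $\cK(\cG)$ on $(\tau,\sigma)$ is
\[ \bigl(\ext^\bul M_\tau\otimes\Sym M_\tau\bigr)\otimes\F^\bul(\tau,\sigma)\otimes V. \]
The differential acts on the first factor, which is the Koszul resolution of $R$. Thus $\F^\bul\otimes V\to\cK(\cG)$ is a quasi-isomorphism on the stratum $|\Delta^\tau|$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:pure}
If $\cG$ is pure, then $\HH^{p,q}(\cG)=H^q(\Omega^{p,\bul}(\cG))$, and this group vanishes for $q>p$. If moreover $\Sigma$ is saturated, then $\partial\,\Omega^{p,p-1}(\cG)$ is the degree $p$ part of $M\cdot\cG(\Delta)$, so that $\HH^{p,p}(\cG)=\TT^p(\cG)$.
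\end{lemma}

\begin{proof}
We show that $[E,\cG]$ is acyclic whenever the $E(\sigma)$ are free $R$-modules. By Lemma~\ref{lem:triang}, its cohomology is computed by the complex
\[ C^k=\prod_{\sigma_0\prec\dots\prec\sigma_k}E(\sigma_k)\otimes\cG_{\sigma_0}. \]
Filter it by $|\sigma_k|$. The graded pieces are sums of complexes
\[ E(\sigma)\otimes\Bigl(\cG_\sigma\to\prod_{\sigma_0\prec\sigma}\cG_{\sigma_0}\to\prod_{\sigma_0\prec\sigma_1\prec\sigma}\cG_{\sigma_0}\to\cdots\Bigr). \]
Without its first term, the complex in parentheses is the standard one computing $H^\bul(\partial\sigma,\cG)$. Since $\cG$ is flabby, the graded pieces have cohomology only in degree zero. This proves acyclicity, and hence the first claim. The vanishing holds because $\Omega^{p,q}=0$ for $q>p$.

We have $\Omega^{p,p}(\cG)=\cG^{(p)}(\Delta)$. If $\Sigma$ is saturated, apply acyclicity to $E(\sigma)=\ker(M\to\F^1(\sigma))$. We get that $M\otimes\cG^{(p-1)}(\Delta)\to\Omega^{p,p-1}(\cG)$ is surjective. Finally, $\partial(m\otimes g)=mg$.
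\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}

We give $\cK^{p,j}(\cL^k)$ the bidegree $(p,j+k)$ in the total complex. On each stalk, $\cA\to\cL^\bul$ is a homotopy equivalence. So, by Lemma~\ref{lem:free},
\[ \F^\bul\to\cK(\cA)\to\cK(\cL^\bul) \]
is a quasi-isomorphism. The terms of the last complex are acyclic by the proof of Lemma~\ref{lem:pure}. Hence $H^{p,q}(\ov\Sigma)=H^q(\Omega^{p,\bul}(\cL^\bul))$.

Since contractions are derivations and $\mu$ is $\cA$-bilinear, the wedge product and $\mu$ define a morphism of complexes $\cK(\cL^\bul)\otimes\cK(\cL^\bul)\to\cK(\cL^\bul)$. It extends the product of $\F^\bul$, so it induces the cup product.

If all the cones are regular, take $\cL^\bul=\cA$. As a sheaf of $R$-modules, $\cA$ is the direct sum, over the monomials $x^u$, of the sheaves equal to $R\,x^u$ on the cones containing $\sigma_u$ and to zero elsewhere. The corresponding summand of $\Omega(\cA)$ is $\F^\bul(\sigma_u)x^u$. The formula for $\partial$ follows by taking the $e_\rho$, $\rho\preceq\tau$, as a basis of $N_\tau$. \qed

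\subsection{Degrees of the generators}

\begin{prop}\label{prop:degrees}
Let $\cL^\bul$ be a standard resolution of $\cA$, and let $k\ge1$. Then $\cL^k_\sigma=0$ if $\sigma$ is regular. For any $\sigma$, the degrees $j$ of a homogeneous basis of $\cL^k_\sigma$ satisfy
\[ 1\le j\le|\sigma|-c-k+1. \]
\end{prop}

\begin{proof}
The sheaf $\cA$ is flabby on the subfan of regular cones, and the constant sheaf $\cA^{(0)}$ is flabby on $\Sigma$. So $\cL^0/\cA$ vanishes on regular cones and in degrees at most zero. The construction of Section~\ref{sec:res} preserves both properties.

Say that a pointwise free sheaf has \emph{type} $e$ if its stalk at each $\tau$ is generated in degrees at most $|\tau|-e$. We claim that if $\cG$ has type $e$ and $\cL$ is the pure sheaf constructed from it, then $\cL$ has type $e$ and $\cL/\cG$ has type $e+1$. Let $|\sigma|=n$, and assume the claim on $\partial\sigma$. Apply Lemmas~\ref{lem:free} and~\ref{lem:pure} to the subfan $\partial\sigma$ of the saturated ambient fan $[\sigma]$. For $p\ge n-e$ and a generator of $\cL_\tau$ of degree $j$, we have
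\[ p-j\ge n-|\tau|>\dim(\partial\sigma)^\tau. \]
Therefore $\TT^p(\cL|_{\partial\sigma})=\HH^{p,p}(\cL|_{\partial\sigma})=0$. So $P_\sigma$ is generated in degrees at most $n-e-1$, which proves the claim.

As $\cA$ has type $0$, it remains to show that $\cL^0/\cA$ has type $2$ when $R=\Q$. Let $n=|\sigma|\ge2$. We need $\TT^{n-1}(\cL^0|_{\partial\sigma})=0$. This time, take $\partial\sigma$ itself as the ambient fan. For $\tau\ne\zero$, the stalk $\cL^0_\tau$ is generated in degrees at most $|\tau|-1$, and the same dimension count applies. The cone $\zero$ contributes $H_c^{n-1,n-1}(\partial\sigma)$, which is dual to the space of balanced weights on the facets of $\sigma$. This space is zero, since a face of codimension two lies in exactly two facets, whose spans are distinct.
\end{proof}

\section{Proof of the comparison theorems}\label{sec:proofs}

In this section, $\Sigma$ is saturated.

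\subsection{The morphism $\Psi$}

By Lemma~\ref{lem:pure}, discarding the forms of positive degree gives a surjective morphism of complexes
\[ \Omega^{p,\bul}(\cL^\bul)\longrightarrow\TT^p(\cL^\bul)[-p]. \]
These morphisms are compatible with the products defined by $\mu$, and with morphisms between pure resolutions. By Theorem~\ref{thm:model}, they induce a canonical morphism of bigraded rings $\Psi$.

Let $D$ be the kernel. It is a double complex whose $k$-th column has cohomology $\HH^{p,j}(\cL^k)$ in degrees $j<p$, and no cohomology in degrees $j\ge p$. In particular, the $k$-th column contributes only to total degrees less than $p+k$. The long exact sequence of $D$ now gives the following.

\begin{lemma}\label{lem:columns}
If the columns of $D$ with $k\ge1$ are exact, then $\Psi^{p,q}$ is an isomorphism for all $q\ge p$. If the columns with $k\ge2$ are exact, then $\Psi^{p,p}$ is surjective. \qed
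\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:manifold}}

Take a standard resolution, and let $k\ge1$ and $q<p$. By Proposition~\ref{prop:degrees}, a basis element of $\cL^k_\sigma$ has degree $j\ge1$, and can occur only if $\sigma$ is singular. Then $q-j<p-j\le p-1$, so $H_c^{p-j,q-j}(\Sigma^\sigma)=0$ by hypothesis. Lemma~\ref{lem:free} gives $\HH^{p,q}(\cL^k)=0$. The theorem follows from Lemma~\ref{lem:columns} and Proposition~\ref{prop:chow}.

Under the hypothesis of the corollary, all the cones are deep and $H^{p,q}(\ov\Sigma)=0$ for $q<p$, by Lemma~\ref{lem:deep}. So $\Psi$ is an isomorphism. Bergman fans are saturated homology manifolds over $\Z$, see~\cite[Theorem 5.3]{JRS18} and~\cite[Section 4]{AP24a}. \qed

\subsection{The positive statements in Theorem~\ref{thm:range}}

For $p\le2$, Theorem~\ref{thm:main} applies because every cone is $1$-deep. Next, let $k\ge1$ and suppose that $p>d-c-k+1$. By Proposition~\ref{prop:degrees}, a basis element of $\cL^k_\sigma$ of degree $j$ satisfies
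\[ p-j>d-|\sigma|\ge\dim\Sigma^\sigma. \]
Thus $\F^{p-j}$ vanishes on $|\Sigma^\sigma|$, and the $k$-th column of $D$ is exact by Lemma~\ref{lem:free}. By Lemma~\ref{lem:columns}, $\Psi^{p,p}$ is an isomorphism if $p>d-c$, and is surjective if $p=d-c$. \qed

\subsection{Proof of Theorem~\ref{thm:optimal}}

Let $\Theta_n$ be the complete fan over the faces of the cube $[-1,1]^n$, for the lattice $\Z^n$.

\begin{lemma}\label{lem:cube}
We have $H^{1,2}(\ov\Theta_2,\Z)\simeq\Z/2$. For $n\ge3$, the group $H^{1,n-1}(\ov\Theta_n)$ has positive rank.
\end{lemma}

\begin{proof}
The strata of $\ov\Theta_n$ form a cell complex isomorphic to the dual cross-polytope $P$, and the value of $\F^1$ on a face of $P$ is its tangent lattice. For $n=2$, we get the quotient of $\Z^2$ by $(1,1)$ and $(1,-1)$.

For $n\ge3$, we work over $\Q$. The proper faces of $P$ are simplices. So, on the sphere $\partial P$, there is an exact sequence
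\[ 0\to\F^1\to\bigoplus_v\Q_{U_v}\to\Q\to0, \]
where $v$ runs over the $2n$ vertices and $\Q_{U_v}$ is the extension by zero from the open star of $v$. It follows that $H^{n-1}(\partial P,\F^1)$ has dimension at least $2n-1$. The kernel of its map to $H^n_c(P\smallsetminus\partial P,\F^1)=\Q^n$ is nonzero, and is the image of $H^{n-1}(P,\F^1)$.
\end{proof}

\begin{lemma}\label{lem:phantom}
Let $\Theta$ and $\Delta$ be saturated fans and let $b<a$. If $H^{1,1+a-b}(\ov\Theta)\otimes H^{a,b}(\ov\Delta)\ne0$, then $\Psi^{a+1,a+1}$ is not injective for $\Theta\times\Delta$.
\end{lemma}

\begin{proof}
By K\"unneth, this tensor product embeds in $H^{a+1,a+1}(\ov{\Theta\times\Delta})$. Its image is spanned by cup products with classes of bidegree $(a,b)$. Since $\Psi$ is multiplicative and $A^{a,b}=0$, the image lies in the kernel of $\Psi$.
\end{proof}

We now prove Theorem~\ref{thm:optimal}. Condition (1) implies (2) and (3), by Theorem~\ref{thm:main} and Lemma~\ref{lem:deep}. Suppose that (1) fails. By Lemma~\ref{lem:deep}(3), we have $H^{a,b}(\ov{\Sigma^\sigma})\ne0$ for some $\sigma$ and some $b<a\le k$. Since $A^{a,b}=0$, condition (2) fails. Taking $n=a-b+2$, Lemmas~\ref{lem:cube} and~\ref{lem:phantom} show that (3) fails for the fan $\Theta_n\times\Sigma^\sigma$. \qed

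\section{Examples and end of the proof of Theorem~\ref{thm:range}}\label{sec:examples}

\subsection{Reduction to degree three}

Let $\Pi$ be the fan of $(\mathbb P^1)^m$, and let $\cL^\bul$ be a pure resolution on a saturated fan $\Sigma$. The external product $\cL^\bul\boxtimes\cA_\Pi$ is a pure resolution on $\Sigma\times\Pi$. Its complexes $\Omega$ and $\TT$ are the tensor products of those of the factors, since the modules of sections are free over $R$. By Corollary~\ref{cor:manifold}, $\Omega(\cA_\Pi)\to A^\bul(\Pi)$ is a quasi-isomorphism of complexes of free modules, hence a homotopy equivalence. Therefore
\[ \Psi_{\Sigma\times\Pi}=\Psi_\Sigma\otimes\mathrm{id}_{A^\bul(\Pi)}. \]
So a failure of injectivity or surjectivity in degree $3$ for $\Sigma$ gives the same failure for $\Sigma\times\Pi$ in all degrees from $3$ to $3+m$. It remains to find saturated fans for which $\Psi^{3,3}$ is not injective in dimension $c+3$, and not surjective in dimension $c+4$.

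\subsection{Failure of injectivity}

Let $\Lambda$ be the fan over the edges of the three-dimensional cube, for the lattice generated by its vertices. It is saturated, and $H^{2,1}(\ov\Lambda)$ has positive rank~\cite[Example 8.3]{AP24a}. Indeed, the Euler characteristic of $\F^2$ is $3-8\cdot2+12=-1$. By Lemmas~\ref{lem:cube} and~\ref{lem:phantom}, $\Psi^{3,3}$ is not injective for
\[ \Theta_{c+1}\times\Lambda. \]
This fan has dimension $c+3$, and it is balanced with positive weights.

The same example shows that the diagonal part of tropical cohomology does not satisfy the K\"unneth formula over $\Q$. So no other definition of the Chow ring that satisfies this formula can make the Feichtner--Yuzvinsky theorem true for all fans.

\subsection{Failure of surjectivity}

We construct a cycle that is a boundary in $\ov\Sigma$ but is detected by a Chow class. Put $\ell=2$ if $R=\Z$ and $\ell=0$ if $R=\Q$. The symbol $\equiv$ denotes congruence modulo $\ell$.

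\subsubsection*{The first factor}
We choose a cone $\sigma$ of dimension $c+2$, three facets $\tau_1,\tau_2,\tau_3$, and weights $w_i$ on the rays of $\tau_i$.
\begin{itemize}
\item For $R=\Z$, let $\sigma$ be the positive orthant, for the lattice of vectors in $\Z^3$ with even sum. The $\tau_i$ are its facets, and $w_i$ equals $1$ on both rays of $\tau_i$. The sums of pairs of primitive ray generators define a subdivision of $\sigma$ into four unimodular cones.
\item For $R=\Q$, let $\sigma$ be the cone over a triangular prism, generated by $a_i=(\epsilon_i,0)$ and $b_i=(\epsilon_i,1)$, where $(\epsilon_i)_{i\in\Z/3}$ is a basis of $\Z^3$. The facet $\tau_i$ is generated by the $a_j,b_j$ with $j\ne i$, and $w_i$ is given by the relation $(b_{i+1}-a_{i+1})-(b_{i+2}-a_{i+2})=0$. We subdivide $\sigma$ into three simplicial cones without adding rays.
\end{itemize}
In both cases, the singular faces are $\sigma$ and the $\tau_i$, and they are the only subdivided faces. Every ray of $\sigma$ lies in two of the $\tau_i$, and
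\[ \sum_\rho w_i(\rho)e_\rho\in\ell N_{\tau_i},\qquad w_1+w_2+w_3\equiv0. \]

By Lemma~\ref{lem:push}, the conewise polynomials on the subdivision of a face $\eta$ form a free $\cA_\eta$-module. Its rank is the number of maximal cones, and it has one generator of degree zero. The number of generators of degree one is the number of rays minus $|\eta|$. For $\eta=\sigma$, the rank is $5-c$ and there are $4-c$ generators of degree one. For $\eta=\tau_i$, these numbers are $2$ and $1$. So there are no other generators, and the quotient of this module by $\cA_\eta$ is $\cA_\eta\otimes V_\eta$, with $V_\eta$ a free $R$-module in degree one. For regular $\eta$, we have $V_\eta=0$.

\subsubsection*{The second factor}
Let $e_1,e_2,e_3$ be a basis of $\Z^3$. Consider the unimodular fans with the following maximal cones:
\begin{align*}
S_\pm&:\quad\langle e_1,\pm e_2\rangle,\ \langle-e_1,\pm e_2\rangle;\\
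Z&:\quad\langle e_1,e_3\rangle,\ \langle e_1,e_2+e_3\rangle,\ \langle-e_1,-e_3\rangle,\ \langle-e_1,-e_2-e_3\rangle.
\end{align*}
Their union is a fan. Viewing rays as vertices and two-dimensional cones as edges, $Z\cup S_+$ and $Z\cup S_-$ are trees.

\subsubsection*{The fan}
Define
\[ \Sigma=\bigl([\sigma]\times Z\bigr)\cup\bigl([\tau_1]\times S_+\bigr)\cup\bigl(([\tau_2]\cup[\tau_3])\times S_-\bigr). \]
It has dimension $c+4$. For $R=\Z$, any two of the $N_{\tau_i}$ generate $N_\sigma$, and the lattices of any two of the three planes spanned by maximal cones of the second factor generate $\Z^3$. Hence $\Sigma$ is saturated. It contains the regular three-dimensional subfan
\[ \Delta=\{\text{faces of $\tau_1$ of dimension}\le1\}\times(S_+\cup S_-). \]

\begin{prop}
The map $\Psi^{3,3}\colon H^{3,3}(\ov\Sigma)\to A^3(\Sigma)$ is not surjective.
\end{prop}

\begin{proof}
We compare the restrictions of both sides to $\Delta$, keeping the coefficients $\F^3$ of $\Sigma$.

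\emph{Step 1: if $\Psi^{3,3}$ is surjective, so is the restriction $H^{3,3}(\ov\Sigma)\to H^3(\ov\Delta,\F^3)$.}
The subdivision of $\sigma$ induces a regular subdivision of $\Sigma$. Let $\cL^0$ be the direct image of its sheaf $\cA$, which is pure by Lemma~\ref{lem:push}. The stalk of $\cL^0/\cA$ at $\eta\times\delta$ is $\cA_{\eta\times\delta}\otimes V_\eta$. The restriction maps between the $V_\eta$ give an embedding, split on each stalk,
\[ \cL^0/\cA\hookrightarrow\cL^1:=\bigoplus_{\eta\in\{\sigma,\tau_1,\tau_2,\tau_3\}}V_\eta\otimes\cA_{\Sigma_\eta}, \]
where $\cA_{\Sigma_\eta}$ is extended by zero. The star fans
\[ \Sigma^\sigma=Z,\qquad\Sigma^{\tau_i}=(\R_+\times Z)\cup(\zero\times S_\pm) \]
are unimodular. So $\cL^1$ is pure, and $\TT^3(\cL^1)=\bigoplus_\eta V_\eta\otimes A^2(\Sigma^\eta)$. We continue with a standard resolution of the cokernel. This gives a pure resolution $\cL^\bul$ of $\cA$ whose restriction to $\Delta$ is $\cA$.

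We claim that each $A^2(\Sigma^\eta)$ is zero. This group is generated by the two-dimensional cones, with one relation for each ray and each linear form vanishing on it~\cite[Theorem 2.2]{AP24a}. The coordinate on $\R_+$ kills the cones $\R_+\times\rho$. The remaining cones are the edges of a forest, and the relations at the leaves kill them one after the other. This proves the claim.

Thus $A^3(\Sigma)=\TT^3(\cL^0)$. By flabbiness, this group surjects onto $\TT^3(\cA_\Delta)$, which is $H^3(\ov\Delta,\F^3)$ by Lemmas~\ref{lem:free} and~\ref{lem:pure}. By construction, the composition of this surjection with $\Psi^{3,3}$ is the restriction map.

\emph{Step 2: the restriction is not surjective.}
Let $\eta$ be a nonzero cone. All the strata of $\ov{[\eta]}$ other than $\infty_\eta$ are nonzero strictly convex cones with constant coefficients, and $\F^1$ vanishes at $\infty_\eta$. So $C_{1,\bul}(\ov{[\eta]})$ is an exact complex of free modules, and it stays exact modulo $\ell$.

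The chain $z_i=\sum_\rho w_i(\rho)\,e_\rho\otimes\ov\rho$ is a cycle modulo $\ell$ in $C_{1,1}(\ov{[\tau_i]})$, and $z_1+z_2+z_3\equiv0$. Writing $\mathrm d$ for the cellular boundary, we can therefore find $y_i\in C_{1,2}(\ov{[\tau_i]})$ and $g\in C_{1,3}(\ov{[\sigma]})$ with
\[ \mathrm dy_i\equiv z_i,\qquad\mathrm dg\equiv y_1+y_2+y_3. \]

Let $s_\pm\in C_{2,2}(\ov{S_\pm})$ be the sum of the two closed quadrants, with the orientation of the plane and the coefficient $e_1\wedge e_2$. Then $h=\mathrm ds_+=-\mathrm ds_-$ is the closed $e_1$-axis with coefficient $e_1\wedge e_2$. Since $e_1\wedge e_2=e_1\wedge(e_2+e_3)-e_1\wedge e_3$, the cycle $h$ also belongs to $C_{2,1}(\ov Z)$. Hence
\[ t=y_1\times s_+-(y_2+y_3)\times s_--g\times h \]
is a chain in $C_{3,4}(\ov\Sigma)$. Modulo $\ell\,C_{3,3}(\ov\Sigma)$, we compute
\begin{align*}
\mathrm dt&\equiv z_1\times s_++y_1\times h-(z_2+z_3)\times s_-+(y_2+y_3)\times h-(y_1+y_2+y_3)\times h\\
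&\equiv z_1\times(s_++s_-)=:W.
\end{align*}
So every cocycle on $\ov\Sigma$ takes the value $0$ modulo $\ell$ on $W$.

On the other hand, $W$ is supported on $\ov\Delta$, and its coefficients $\pm e_\rho\wedge e_1\wedge e_2$ are nonzero modulo $\ell$. So some $3$-cochain on $\ov\Delta$ is nonzero modulo $\ell$ on $W$. This cochain is a cocycle, since $\ov\Delta$ has dimension three. A cocycle on $\ov\Delta$ whose class comes from $\ov\Sigma$ is itself the restriction of a cocycle. Hence the class of this cochain does not come from $\ov\Sigma$.
\end{proof}

This completes the proof of Theorem~\ref{thm:range}. \qed

\end{document}
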